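# Gromov-Hausdorff Limits of Closed 3-Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Gromov-Hausdorff limits of uniformly locally simply connected length metrics on a closed 3-manifold are cactoids of generalized 3-manifolds with finitely many points identified, and we characterize them in terms of limits of uniformly locally contractible metrics.

## 1 Introduction

Length metrics on a closed surface can degenerate in very few ways. By work of Whyburn [Why35] and Dott [Dot22], every limit is a tree-like union of closed surfaces in which finitely many pairs of points have been identified. For 3-manifolds this fails completely: by a theorem of Ferry and Okun [FO95], cubes of every dimension are limits of 3-spheres. However, a length metric on an $n$-manifold only provides uniform local $0$-connectedness, and $0=n-2$ holds only for surfaces. For $n=3$ the matching condition is uniform local simple connectedness. Does this condition bring back the 2-dimensional picture?

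We show that it does. A sequence of compact metric spaces is *uniformly locally simply connected* if for every $\varepsilon>0$ there is $\delta>0$ such that, in each of the spaces, loops of diameter less than $\delta$ bound singular discs of diameter less than $\varepsilon$. It is *uniformly locally contractible* if $\delta$ can be chosen such that every $\delta$-ball contracts in the concentric $\varepsilon$-ball. A *generalized 3-manifold* is a finite-dimensional compact ANR with the local homology groups of $\mathbb R^3$. We assume no bounds on curvature or volume.

**Theorem 1.1.** Let $X$ be the limit of a uniformly locally simply connected sequence of length spaces homeomorphic to a closed 3-manifold.

1. $X$ is at most 3-dimensional.
2. If $X$ is not a point and has no local cut points, then the sequence is uniformly locally contractible and $X$ is a generalized 3-manifold.

For the full description we need some terminology. A set is *cyclicly connected* if any two of its points lie on a Jordan curve in the set. The *maximal cyclic subsets* of a Peano space are its maximal cyclicly connected subsets with more than one point. A *metric 2-point identification* is a metric quotient that glues two distinct points. A *sphere bundle* is one of the two $S^2$-bundles over $S^1$.

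**Definition.** A *regular limit* of a closed 3-manifold $N$ is the limit of a uniformly locally contractible sequence of length spaces homeomorphic to $N$. A compact length space $Y$ is a *generalized 3-cactoid* if its maximal cyclic subsets $T_1,T_2,\ldots$ are regular limits of closed 3-manifolds $N_1,N_2,\ldots$, almost all of which are 3-spheres. Any connected sum of such manifolds $N_j$ is called a *model* of $Y$.

The empty connected sum is $S^3$, and all choices of orientations are allowed.

**Main Theorem.** Let $M$ be a closed 3-manifold and $X$ a compact length space. The following are equivalent:

1. $X$ is the Gromov-Hausdorff limit of a uniformly locally simply connected sequence of length spaces homeomorphic to $M$.
2. For some $k\ge0$, the space $X$ arises from a generalized 3-cactoid $Y$ by $k$ successive metric 2-point identifications, and $M$ is a connected sum of a model of $Y$ and $k$ sphere bundles.

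This is the 3-dimensional counterpart of the Main Theorem of [Dot22], with the prime decomposition in place of the classification of surfaces. It has no literal extension to dimensions $n\ge4$, since $S^2\times S^{n-2}$ collapses to $S^2$ through uniformly locally simply connected metrics.

Earlier work mostly treats the two extremes: no control beyond the length property [FO95], or control in all degrees [Beg44, Pet90, GPW90, AT25]. See [Whi54] for the classical theory of regular convergence. For compacta in a fixed 3-manifold, the passage from conditions on loops to cell-likeness is classical [McM70, Lac77].

The building blocks are determined up to one open problem. We prove that every regular limit is a generalized 3-manifold (Corollary 3.2). Conversely, every cell-like image of $N$ carrying a length metric is a regular limit of $N$ (Corollary 5.2, due to Ferry and Okun). We do not prove that these three classes coincide. That would follow from the 3-dimensional resolution conjecture, for which see [CRT05]. In dimensions at least four, finite-dimensional regular limits are known to be cell-like images [AT25]. For polyhedra and manifolds the problem does not arise:

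**Corollary 1.2.** Let $M$ be a closed 3-manifold and $X$ a compact length space.

1. Suppose $X$ is a polyhedron. Then it is a limit as in the Main Theorem if and only if statement 2 there holds with finitely many $T_j$, each homeomorphic to $N_j$.
2. Suppose $X$ is a closed manifold of positive dimension. Then it is such a limit if and only if $X$ is homeomorphic to $M$, or $X$ is a circle and $M$ is a sphere bundle.

Section 2 collects the results we use, and Section 3 proves the dimension bound. In Section 4 we cut the manifolds along small spheres, which yields the first direction of the Main Theorem and completes the proof of Theorem 1.1. Section 5 contains the converse and the proof of Corollary 1.2.

## 2 Preliminaries

### 2.1 Gromov-Hausdorff Convergence

Our general reference is [BBI01]. We regard a convergent sequence $X_n\to X$ as a Hausdorff convergent sequence of subsets of one compact metric space. If the $X_n$ are length spaces, every path in $X$ is a uniform limit of paths in $X_n$, and the converging endpoints may be prescribed.

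For sequences of closed manifolds it suffices to check the two uniformity conditions for $n\ge n(\varepsilon)$, because each single manifold satisfies them. Uniform local contractibility implies uniform local simple connectedness.

The metric 2-point identification along $z',z''$ has the distance

$$\min\{d(x,y),\ d(x,z')+d(z'',y),\ d(x,z'')+d(z',y)\}.\tag{2.1}$$

**Theorem 2.1.** Let $T$ be a finite-dimensional regular limit of a closed 3-manifold $N$.

1. $T$ is a generalized 3-manifold [GPW90].
2. If $T$ is a manifold, then it is homeomorphic to $N$.

The second statement combines the controlled homotopy equivalences of [Pet90] with Jakobsche's $\alpha$-approximation theorem [Jak88] and the Poincaré conjecture.

### 2.2 Topology of Peano Spaces

Compact length spaces are Peano spaces. A *local cut point* is a point that disconnects one of its connected open neighborhoods.

**Lemma 2.2** ([Why42, Ch. IV]). Let $X$ be a Peano space.

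1. The maximal cyclic subsets form a finite family or a sequence with diameters tending to zero. Every Jordan curve lies in one of them.
2. A maximal cyclic subset $T$ contains only countably many cut points of $X$, and every component of $X\setminus T$ has exactly one boundary point.
3. If $X$ is not a point and has no cut points, then it is cyclicly connected.

**Proposition 2.3** ([Dot22, Cor. 3.7]). Let $Y$ be a compact length space with maximal cyclic subsets $T_1,T_2,\ldots$. Then $Y$ is the limit of spaces $Y_m$, where $Y_m$ is a successive metric wedge sum of the $T_j$ with $j\le m$ and finitely many compact intervals.

### 2.3 Topology of 3-Manifolds

Closed 3-manifolds are connected and carry their unique PL structure. A *sphere* in a 3-manifold is a tamely embedded 2-sphere. We use Perelman's proof of the Poincaré conjecture [MT07] and the following facts from [Hem76, Chs. 3, 4, 6].

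- A closed 3-manifold has only finitely many connected summands up to homeomorphism.
- Cutting along a non-separating sphere and capping off removes a sphere bundle summand. Conversely, removing two balls and gluing the boundary spheres adds either sphere bundle, according to the gluing map.
- *Sphere theorem.* If $U$ is an orientable 3-manifold and $H$ is a proper $\pi_1$-invariant subgroup of $\pi_2(U)$, then some sphere in $U$ represents an element outside $H$.
- *Loop theorem.* A closed two-sided surface with a component that is not $\pi_1$-injective has a compressing disc.

**Lemma 2.4.** Let $\Sigma$ be a closed two-sided surface, possibly disconnected, in a 3-manifold $U$. Suppose that all loops in $\Sigma$ are contractible in $U$. Then there is a finite family of disjoint spheres in $U$ such that each component of $\Sigma$ is homologous mod 2 in $U$ to a union of some of them.

*Proof.* Compress $\Sigma$ as long as possible. A compression replaces one component by one or two components with the same total homology class mod 2. Loops in the new surface are homotopic to loops in the old one, so they remain contractible. The sum of $(2-\chi)^2$ over the components decreases, so the process ends. The final components are $\pi_1$-injective, hence simply connected. ∎

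### Notation

$\mathcal L(M)$ denotes the class of limits of uniformly locally simply connected sequences of length spaces homeomorphic to $M$.

A sequence of metric 3-manifolds *has no small handles* if there is $\sigma>0$ such that, in each of them, all spheres of diameter less than $\sigma$ separate.

## 3 A Dimension Bound

The idea of reducing the bound to an extension problem for circle-valued maps comes from the work of Kozlowski and Walsh [KW83, Wal83]. The facts from dimension theory can be found in [Eng78].

**Proposition 3.1.** Every $X\in\mathcal L(M)$ is at most 3-dimensional.

*Proof.* Let $M_n\to X$ be a sequence as in the definition. Choose a countable dense set $D\subset X$ and a geodesic between any two of its points. The union $A$ of these geodesics has dimension at most one. We claim:

*Every compact set $K\subset X\setminus A$ has dimension at most one.*

This implies the proposition. Given four pairs of disjoint closed sets in $X$, the first two have separators $L_1,L_2$ with $L_1\cap L_2\cap A=\emptyset$. By the claim, the other two have separators $L_3,L_4$ with $L_1\cap L_2\cap L_3\cap L_4=\emptyset$. Hence $\dim X\le3$ by the Eilenberg-Otto theorem.

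To prove the claim, we extend a given map $\varphi\colon C\to S^1$, with $C\subset K$ closed, over $K$. First extend it to a map $\Phi$ from the ambient compact space to $\mathbb R^2$. Choose $\varepsilon$ such that $\Phi$ varies by less than $1/10$ on sets of diameter at most $\varepsilon$, and let $\delta$ belong to $\varepsilon$ by uniform local simple connectedness. Let $F\subset D$ be a finite $\delta/10$-net, and let $A_0\subset A$ be the union of the geodesics between its points. Choose $0<r\le\varepsilon$ with $d(A_0,K)>4r$.

*Step 1: Moving graphs.* For large $n$, every map of a finite graph into $M_n$ can be moved into the $r$-neighborhood of $A_0$ by a homotopy with tracks of diameter less than $\varepsilon$. Indeed, subdivide until the edges have diameter less than $\delta/10$. Move each vertex along a geodesic to an approximation of a nearest point of $F$. Replace each edge by a path approximating the corresponding geodesic in $A_0$. The resulting quadrilaterals have diameter less than $\delta$ and can be filled.

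*Step 2: Extension in $M_n$.* Choose compact polyhedra $V\subset V'$ and $W$ in $M_n$ such that, within $M_n$,

$$\{|\Phi|\ge0.8\}\subset V\subset\{|\Phi|>0.7\},\qquad \{|\Phi|\ge0.5\}\subset V'\subset\{\Phi\ne0\},$$

$$\{d(\cdot,K)\le2r\}\subset W\subset\{d(\cdot,K)<3r\}.$$

The obstruction to extending $\Phi/|\Phi|$ from $V'$ over $M_n$ is a class

$$o\in H^2(M_n,V';\mathbb Z)\cong H_1(M_n\setminus V';\mathbb Z^w),$$

where $\mathbb Z^w$ is the orientation system. A representing cycle is carried by a graph in $\{|\Phi|<0.5\}$. Step 1 moves it off $W$ without meeting $V$. By naturality of duality, the image of $o$ in $H^2(M_n,V)$ comes from $H^2(M_n,V\cup W)$. It therefore vanishes in $H^2(V\cup W,V)$. So the restriction of $\Phi/|\Phi|$ to $V$ extends to a map $\psi\colon V\cup W\to S^1$.

*Step 3: Return to $K$.* Choose $\delta'\le r$ such that loops of diameter less than $\delta'$ bound discs of diameter less than $r$ in every $M_n$. Fix a large $n$ and assign to each $y\in K$ a point $y^*\in M_n$ with $d(y,y^*)<\delta'/20$.

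For $y,y'\in K$ with $d(y,y')<\delta'/4$, let $c(y,y')\in\mathbb R$ be the increment of $\arg\psi$ along a geodesic from $y^*$ to $y'^*$. Triangles formed by such geodesics have diameter less than $\delta'$ and contract in $W$. Hence $c$ is well defined, and $c(y,y'')=c(y,y')+c(y',y'')$ whenever all three terms are defined.

Take a finite partition of unity $(\chi_a)$ on $K$ subordinate to balls $B(y_a,\delta'/16)$, and set

$$f(y)=\psi(y^*)\exp\Big(i\sum_a\chi_a(y)\,c(y,y_a)\Big).$$

For $y$ near a fixed $b\in K$, additivity gives $f(y)=\psi(b^*)\exp\big(i\sum_a\chi_a(y)c(b,y_a)\big)$. So $f$ is continuous.

For $y\in C$, the geodesics involved lie within $\varepsilon$ of $y$. There $\psi=\Phi/|\Phi|$, and its argument stays within $\pi/4$ of that of $\varphi(y)$. Thus $f(y)\ne-\varphi(y)$, and $f|_C$ is homotopic to $\varphi$. By Borsuk's homotopy extension theorem, $\varphi$ extends over $K$. ∎

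Together with Theorem 2.1 this gives:

**Corollary 3.2.** Every regular limit of a closed 3-manifold is a generalized 3-manifold.

## 4 The Limit Spaces

Throughout this section, $(M_n)$ is a uniformly locally simply connected sequence of closed 3-manifolds with length metrics, and $M_n\to X$.

### 4.1 Controlled Convergence

**Proposition 4.1.** Suppose that the sequence has no small handles, and that $X$ is cyclicly connected and not a point. Then the sequence is uniformly locally contractible.

*Proof.* We first show that for every $\varepsilon$ there is $\delta$ such that, for large $n$, each sphere of diameter less than $\delta$ in $M_n$ bounds a 3-ball of diameter less than $\varepsilon$.

Otherwise a subsequence of counterexamples $S_n\subset M_n$ converges to a point $x$. For large $n$ they separate. Suppose that, for infinitely many $n$, both sides contain points at a definite distance from $x$. Limits of such points are joined by a path in $X\setminus\{x\}$, since $X$ is cyclicly connected. Approximating paths in $M_n$ miss $S_n$, a contradiction.

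Hence one closed side $D_n$ has diameter tending to zero, and its loops are eventually contractible in $M_n$. As $\pi_1(D_n)$ is a free factor of $\pi_1(M_n)$, it is trivial. By the Poincaré conjecture $D_n$ is a ball, contrary to the choice of $S_n$.

Now let $\varepsilon>0$. There are radii $r_1<r_2<\varepsilon$ such that, for large $n$ and every $z\in M_n$:

- spheres in $B(z,r_2)$ bound balls in $B(z,\varepsilon)$;
- $B(z,r_2)\ne M_n$, and loops in $B(z,r_2)$ are contractible in $M_n$;
- loops in $B(z,r_1)$ are contractible in $B(z,r_2)$.

The open ball $B(z,r_2)$ is orientable by the second property. The sphere theorem and the first property then show that $\pi_2(B(z,r_2))\to\pi_2(B(z,\varepsilon))$ is zero.

The ball $B(z,r_1)$ is a connected non-compact 3-manifold, so it has the homotopy type of a 2-complex. Its inclusion into $B(z,r_2)$ is homotopic to a map that is constant on the 1-skeleton. Each 2-cell then defines an element of $\pi_2$, which dies in $B(z,\varepsilon)$. Hence $B(z,r_1)$ contracts in $B(z,\varepsilon)$. ∎

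### 4.2 Separating Spheres

Cut points of $X$ may be dense in a maximal cyclic subset. We therefore cut $M_n$ at a slowly growing number of them.

**Proposition 4.2.** Suppose that all $M_n$ are homeomorphic to $M$ and that the sequence has no small handles. Then $X$ is a generalized 3-cactoid with model $M$.

*Proof.* Let $T_1,T_2,\ldots$ be the maximal cyclic subsets of $X$, and let $x_1,x_2,\ldots$ be the cut points of $X$ lying in them. Either list may be finite or empty.

*Step 1: The spheres.* Let $\eta_n\to0$ be larger than the Hausdorff distance between $M_n$ and $X$. Choose $\varepsilon_n\to0$ with $\varepsilon_n>11\eta_n$ such that loops in $M_n$ within $11\eta_n$ of any $x_l$ contract in

$$U_{l,n}=\{z\in M_n: d(z,x_l)<\varepsilon_n\}.$$

Let $m(n)\to\infty$ so slowly that $m(n)\varepsilon_n\to0$ and the sets $U_{l,n}$ with $l\le m(n)$ are disjoint.

For each such $l$, choose a compact 3-dimensional submanifold $P$ between $\{d(\cdot,x_l)\le10\eta_n\}$ and $\{d(\cdot,x_l)<11\eta_n\}$. Apply Lemma 2.4 to $\partial P\subset U_{l,n}$. Let $\mathcal S_n$ consist of all spheres obtained in this way. They are disjoint, and after discarding finitely many $n$ they all separate. We claim:

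> **(A)** Let $a_n\to a$ and $b_n\to b$, where $a,b$ lie in different components of $X\setminus\{x_l\}$. Then for large $n$ some sphere of $\mathcal S_n$ in $U_{l,n}$ separates $a_n$ from $b_n$.

A path from $a_n$ to $b_n$ outside $P$ would give a chain in $X$ with steps at most $3\eta_n$, staying at least $9\eta_n$ away from $x_l$. Joining consecutive points by geodesics would connect the two components. So the closure $E$ of the component of $M_n\setminus P$ containing $a_n$ does not contain $b_n$.

Thus a path from $a_n$ to $b_n$ has odd intersection number with $\partial E$, which is a union of components of $\partial P$. Its endpoints lie outside $U_{l,n}$, so this number only depends on the homology class of $\partial E$ in $U_{l,n}$. The path therefore has odd intersection number with one of the spheres. This proves (A).

*Step 2: The pieces.* A *piece* is the closure $Q$ of a component of $M_n\setminus\bigcup\mathcal S_n$. Each boundary sphere $S$ of $Q$ has a closed side $B_S$ facing away from $Q$, and these sides are disjoint. Collapse each $B_S$ to a point and give the quotient $\hat Q$ the quotient metric $\hat d$. It is a length space homeomorphic to $Q$ with its boundary capped off. The manifold $M_n$ is a connected sum of all the $\hat Q$. For $x,y\in Q$ we have

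$$\hat d(x,y)\le d(x,y)\le\hat d(x,y)+2m(n)\varepsilon_n.\tag{4.1}$$

For the second inequality, consider a path from $x$ to $y$ that may jump within the sets $B_S$. Let $B_S$ be the first such set that it meets, with $S\subset U_{l,n}$. Replace the part between its first and last visit to $\bigcup\{B_{S'}:S'\subset U_{l,n}\cap\partial Q\}$ by a geodesic. Both endpoints lie in $U_{l,n}$, so this costs at most $2\varepsilon_n$. Continue with the rest of the path. Each $l$ is used at most once.

The spaces $\hat Q$, over all $n$ and all pieces, are uniformly locally simply connected. Indeed, push a small loop off the finitely many collapsed points. For large $n$ it is then a small loop in $M_n$ by (4.1). It bounds a small disc there, which we project to $\hat Q$.

Similarly, for large $n$ a small sphere in $\hat Q$ can be isotoped to a small sphere in the interior of $Q$. This sphere separates $M_n$, and hence it separates $\hat Q$. So the spaces $\hat Q$ have no small handles.

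*Step 3: The piece belonging to a maximal cyclic subset $T$.* Choose three distinct points of $T$, and marked points in $M_n\setminus\bigcup\mathcal S_n$ converging to them. The dual graph of $\mathcal S_n$ is a tree. Let $R_n$ be the median of the three pieces containing the marked points. For each sphere of $\mathcal S_n$, at least two marked points lie on the side of $R_n$. We claim:

> **(B)** Suppose that, along a subsequence, $S_n\in\mathcal S_n$ converges to a point $x$ and $y_n\to y\in T\setminus\{x\}$. Then $y_n$ eventually lies on the same side of $S_n$ as $R_n$.

Along any further subsequence, we may assume that some marked point $t_n$ on the side of $R_n$ converges to $t\ne x$. A path from $t$ to $y$ in $T\setminus\{x\}$ is approximated by paths from $t_n$ to $y_n$ that miss $S_n$. This proves (B).

Next we show that $R_n\to T$ in the Hausdorff sense. Let $y\in T$ and $y_n\to y$. Whenever $y_n\notin R_n$, a boundary sphere of $R_n$ separates $y_n$ from $R_n$. By (B), these spheres can only accumulate at $y$. Hence $d(y,R_n)\to0$.

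Conversely, suppose that points $y_n\in R_n$ subconverge to $y\notin T$. The component of $X\setminus T$ containing $y$ has a single boundary point. This is a cut point $x_l$ separating $y$ from $T\setminus\{x_l\}$. Take a marked point $t_n$ whose limit is not $x_l$. By (A), a sphere near $x_l$ separates $y_n$ from $t_n$. By (B), the point $t_n$ is on the side of $R_n$. This contradicts $y_n\in R_n$.

Now (4.1) gives $\hat R_n\to T$. By Step 2 and Proposition 4.1, this sequence is uniformly locally contractible.

Write $R_{j,n}$ for the piece belonging to $T_j$. Since $M$ has only finitely many connected summands, we may pass to a diagonal subsequence such that, for every $j$, the manifolds $\hat R_{j,n}$ are eventually homeomorphic to a fixed $N_j$. Then $T_j$ is a regular limit of $N_j$.

*Step 4: The other pieces.* Choose $\delta>0$ such that loops of diameter less than $\delta$ are contractible in every $\hat Q$. The set $J=\{j:\operatorname{diam}T_j\ge\delta/2\}$ is finite. For $j\notin J$, the manifold $N_j$ is simply connected and hence a 3-sphere. The pieces $R_{j,n}$ with $j\in J$ have distinct limits, so they are eventually distinct. It remains to show that, for large $n$, all other pieces are simply connected.

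Suppose that, along a subsequence, $Q_n$ is another piece with $\pi_1(\hat Q_n)\ne1$. Take a shortest non-contractible loop in $\hat Q_n$. It is an isometrically embedded circle, since a shortcut would split it into two shorter loops, one of them non-contractible. Its diameter is at least $\delta$.

By (4.1), these circles subconverge to an isometrically embedded circle $\Gamma\subset X$, all of whose points are limits of points of $Q_n$. We have $\Gamma\subset T_j$ for some $j\in J$. A boundary sphere of $R_{j,n}$ separates $Q_n$ from $R_{j,n}$, and these spheres subconverge to a point $x$. Any point of $\Gamma\setminus\{x\}$ now contradicts (B).

By the Poincaré conjecture, $M$ is a connected sum of the $N_j$ with $j\in J$. ∎

### 4.3 The General Case

We remove small handles one at a time, following the induction used for surfaces in [Dot22].

**Lemma 4.3.** Suppose that all $M_n$ are homeomorphic to $M$ and contain non-separating spheres $S_n$ with $\operatorname{diam}S_n\to0$. Then $M$ is a connected sum of a closed 3-manifold $M'$ and a sphere bundle, and $X$ is a metric 2-point identification of a space in $\mathcal L(M')$.

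*Proof.* The metric quotients $Z_n=M_n/S_n$ converge to $X$. Cut $M_n$ along $S_n$ and collapse the two boundary spheres to points $z_n',z_n''$. The result is a closed 3-manifold $M_n'$ with a map to $Z_n$ that identifies these two points.

Give $M_n'$ the length metric $d'$ in which a path has the length of its image in $Z_n$. A geodesic of $Z_n$ lifts to $M_n'$ after being split, if necessary, at the identified point. It follows that $d'$ induces the manifold topology and that the metric of $Z_n$ is given by (2.1).

The distances $d'(z_n',z_n'')$ have a lower bound $c>0$. To see this, take a geodesic of length $\ell$ between the two points, truncate it near its ends, and close it up in a thin collar of $S_n$. This gives a loop in $M_n$ of diameter at most $\ell+3\operatorname{diam}S_n$. It crosses $S_n$ once, so it is not contractible and cannot be small.

The preimage of an $\varepsilon$-net in $Z_n$, together with $z_n',z_n''$, is an $\varepsilon$-net in $M_n'$. So the covering numbers of the connected spaces $M_n'$ are uniformly bounded, and hence so are their diameters. After passing to a subsequence, they converge to a space $X'$ and are all homeomorphic to one manifold $M'$. By (2.1), $X$ is a metric 2-point identification of $X'$.

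It remains to check uniform local simple connectedness. Let $\varepsilon<c/4$ and let $\alpha$ be a small loop in $M_n'$, with $n$ large. We may assume that it misses $z_n',z_n''$. Regarded in $M_n$, its diameter is larger by at most $\operatorname{diam}S_n$, so it bounds a disc of diameter less than $\varepsilon$ there. Project this disc to $Z_n$.

If the disc meets the identified point, it lies in the wedge of $B(z_n',\varepsilon)$ and $B(z_n'',\varepsilon)$. Collapsing the ball that does not contain $\alpha$ gives a small disc in $M_n'$. Otherwise the disc lifts to $M_n'$. By (2.1), any two points of the lift have distance less than $\varepsilon$ or greater than $c-\varepsilon$. Since the lift is connected, its diameter is less than $\varepsilon$. ∎

**Theorem 4.4.** The first statement of the Main Theorem implies the second.

*Proof.* We use induction on the first Betti number of $M$ mod 2. If a subsequence has no small handles, Proposition 4.2 gives the claim with $k=0$. This includes the case in which the Betti number vanishes. Otherwise Lemma 4.3 applies to a subsequence. The Betti number of $M'$ is smaller by one, so the induction hypothesis applies to $X'$. Passing back to $M$ and $X$ adds one sphere bundle and one identification. ∎

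*Proof of Theorem 1.1.* The first statement is Proposition 3.1. A metric 2-point identification creates a local cut point. So under the hypothesis of the second statement, Lemma 4.3 shows that the sequence has no small handles. Moreover, $X$ is cyclicly connected by Lemma 2.2. Now apply Proposition 4.1 and Corollary 3.2. ∎

## 5 Approximation of Generalized Cactoids

The following lemma is a version of the construction of Ferry and Okun [FO95]. We prove it in the form we need.

**Lemma 5.1.** Let $M$ be a closed 3-manifold and $q\colon M\to Z$ a continuous surjection with connected fibers onto a compact length space. Then $\bar d(x,y)=d(q(x),q(y))$ is a uniform limit of length metrics inducing the topology of $M$.

*Proof.* Fix $L>0$, and choose $0<\eta\le L/4$ with $3\eta(2\operatorname{diam}Z/L+1)\le L$. Triangulate $M$ with simplices of $\bar d$-diameter less than $\eta$.

Preimages of open balls under $q$ are connected. So any two barycenters $b\ne b'$ of 3-simplices with $\bar d(b,b')\le L$ can be joined by a PL arc in $q^{-1}(B(q(b),2L))$. By general position, these arcs meet each other and the barycenters only at endpoints. Give each arc the length $\bar d(b,b')+\eta$, and let $D$ be the resulting graph metric. Dividing a geodesic of $Z$ into parts of length at most $L/2$ shows that

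$$\bar d\le D\le\bar d+L$$

on the barycenters.

Pass to a subdivision containing the arcs, and then subdivide barycentrically. In each original 3-simplex, the interior vertices now span a connected graph, and each boundary vertex is adjacent to an interior one. Attach the interior vertices not on the arcs by a forest of interior edges, each tree meeting the arcs in exactly one vertex. Give each tree total length at most $\eta$. Call the enlarged graph $G$ and its metric again $D$.

Every vertex of $G$ has $D$-distance at most $2L$ and $\bar d$-distance at most $3L$ from one and the same barycenter. Hence $|D-\bar d|\le11L$ on the vertices of $G$. For a vertex $v$ of the subdivision, put $g(v)=v$ if $v\in G$, and otherwise let $g(v)$ be an adjacent vertex of $G$. For adjacent $v,w$ we get $D(g(v),g(w))\le12L$.

Make all simplices of the subdivision regular with edge length $100L$. Then shorten each edge of $G$ uniformly to its assigned length. The resulting length metric $d'$ is bi-Lipschitz to the piecewise flat one, and $d'\le D$ on the vertices of $G$.

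For a vertex $u$ of $G$, extend $v\mapsto D(u,g(v))$ affinely over the simplices. Its oscillation on a simplex is at most $12L$, which is less than the width of the simplex. So it is 1-Lipschitz on every flat simplex, and also along the shortened edges. Hence $d'=D$ on the vertices of $G$.

Every point of $M$ has $d'$-distance at most $200L$ and $\bar d$-distance at most $2\eta$ from one and the same vertex of $G$. Thus $|d'-\bar d|\le500L$, and $L$ was arbitrary. ∎

**Corollary 5.2** ([FO95]). If $q\colon N\to T$ is a cell-like map from a closed 3-manifold onto a length space, then $T$ is a regular limit of $N$.

*Proof.* Each fiber has arbitrarily small neighborhoods that contract in any given neighborhood. By compactness, for every $\varepsilon$ there is $\delta$ such that preimages of $\delta$-balls contract in the preimages of the concentric $\varepsilon$-balls. So the metrics of Lemma 5.1 form a uniformly locally contractible sequence. ∎

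Call a compact length space $Z$ *nodal* if it is obtained topologically from finitely many closed 3-manifolds by identifying finitely many disjoint pairs of points. Remove small open balls around these points and glue the corresponding boundary spheres in any way. We call the resulting closed 3-manifold an *opening* of $Z$.

**Lemma 5.3.** Let $(Z_n)$ be a uniformly locally simply connected sequence of nodal spaces converging to $X$. If $M$ is an opening of each $Z_n$, then $X\in\mathcal L(M)$.

*Proof.* There is a map $q_n\colon M\to Z_n$ that collapses each gluing sphere to a point and is a homeomorphism elsewhere. By Lemma 5.1, choose a length metric $d_n$ on $M$ within $1/n$ of the pulled back distance. Then $(M,d_n)\to X$.

Up to homotopy, collapsing a tame 2-sphere is the same as attaching a 3-cell. So $q_n^{-1}(V)\to V$ induces an isomorphism on $\pi_1$ for every connected open $V\subset Z_n$. Suppose that $q_n\circ\alpha$ bounds a disc of diameter less than $\varepsilon$, and let $V$ be a connected open neighborhood of the disc of diameter less than $\varepsilon$. Then $\alpha$ contracts in $q_n^{-1}(V)$, whose $d_n$-diameter is less than $\varepsilon+1/n$. ∎

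**Proposition 5.4.** If $Y$ is a generalized 3-cactoid with model $M$, then $Y\in\mathcal L(M)$.

*Proof.* Take the wedge sums $Y_m\to Y$ of Proposition 2.3. Replace each $T_j$ by a member of its defining sequence, of diameter at most $2\operatorname{diam}T_j$. Replace each interval by a thin 3-sphere, namely the boundary of a neighborhood of small radius $r$ of a segment in $\mathbb R^4$. Wedge these manifolds in the pattern of $Y_m$, using distinct points close to the original wedge points. With sufficiently good approximations we obtain a nodal space $Z_m$ within $1/m$ of $Y_m$. For large $m$, a suitable opening of $Z_m$ is $M$.

The family of all summands used is uniformly locally simply connected. Given $\varepsilon$, almost all $T_j$ have diameter less than $\varepsilon/2$ and satisfy $N_j=S^3$. Their replacements are simply connected and have diameter less than $\varepsilon$. The finitely many other $T_j$ come with uniformly locally contractible sequences. In the thin spheres, a loop of diameter $\delta$ bounds a disc of diameter at most $C\delta$, for a universal $C$. Indeed, for $\delta\le r/10$ the loop lies in a uniformly bi-Lipschitz Euclidean ball. Otherwise it lies in a simply connected slab of diameter at most $C\delta$.

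Now let $\alpha$ be a loop of diameter less than $\delta$ in $Z_m$. Choose a connected open neighborhood $V$ of it of diameter less than $\delta$. The set $V$ is a tree-like wedge of open subsets of the summands. By van Kampen's theorem, $\alpha$ is homotopic in $V$ to a product of conjugates of loops, each lying in $V$ and in a single summand. If $\delta$ belongs to $\varepsilon$ for the summands, then $\alpha$ contracts in a set of diameter less than $\delta+2\varepsilon$. Lemma 5.3 completes the proof. ∎

**Lemma 5.5.** Let $X$ be a metric 2-point identification of $X'\in\mathcal L(M')$, and let $E$ be a sphere bundle. Then $X\in\mathcal L(M'\#E)$.

*Proof.* Let $M_n'\to X'$ be a sequence as in the definition. Choose points $z_n',z_n''$ converging to the two identified points, with $d(z_n',z_n'')\ge c>0$. Their metric 2-point identifications $Z_n$ are nodal, converge to $X$, and have $M'\#E$ as an opening.

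Let $\alpha$ be a loop in $Z_n$ of diameter less than $\delta<c/4$. If it stays at least $\delta$ away from the node, then by (2.1) it lifts to a loop of the same diameter in $M_n'$. Otherwise it lies in the wedge of $B(z_n',2\delta)$ and $B(z_n'',2\delta)$, where it is homotopic to a product of loops in these two balls. In both cases it bounds a uniformly small disc. Apply Lemma 5.3. ∎

Proposition 5.4, followed by $k$ applications of Lemma 5.5, proves the remaining direction:

**Theorem 5.6.** The second statement of the Main Theorem implies the first.

*Proof of Corollary 1.2.* 1) A closed 3-manifold with a length metric is a regular limit of itself, so the condition is sufficient. Conversely, let $X\in\mathcal L(M)$ be a polyhedron. Undoing a 2-point identification divides the components of the link of the identified point into two groups, and so it gives a polyhedron again. Hence $Y$ is a polyhedron, and its maximal cyclic subsets are finitely many subpolyhedra. By Corollary 3.2 they are polyhedral homology 3-manifolds, and therefore manifolds. Theorem 2.1 shows that $T_j$ is homeomorphic to $N_j$.

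2) A closed manifold of dimension at least two has no local cut points. If it lies in $\mathcal L(M)$, then it is a regular limit of $M$ by Theorem 1.1, and homeomorphic to $M$ by Theorem 2.1. If $X\in\mathcal L(M)$ is a circle, then $Y$ is a finite tree by the first part. Thus $k=b_1(X)=1$, and $M$ is a sphere bundle. For the converse, use the constant sequence in the first case. In the second case, apply the Main Theorem to an interval with its endpoints identified. ∎
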